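\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\trace}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\meas}{\operatorname{trm}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ax}[1]{\textup{(\textsf{#1})}}

\title{A Short Completeness Proof for Fractal Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmid, Noquez and Moss showed that two process terms generate the same fractal under every interpretation exactly when Rabinovich's axioms prove them equal. Their proof invokes Rabinovich's completeness theorem for trace equivalence. We give a short proof from the definitions that invokes no completeness theorem. Its core is an argument in the style of Nakayama's lemma: a shortest list of equations generating the relevant valid equations must be empty. The same lemma proves the completeness theorem for subfractal measures, which was previously obtained from the theory of proper functors on convex algebras.
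\end{abstract}

\section{Introduction}

In Hutchinson's account of self-similarity~\cite{Hut81}, a finite family of contractions turns streams of letters into points. For example, let $\sigma_a,\sigma_b,\sigma_c$ shrink the plane by a factor of two towards the three corners of a triangle. A stream $(a_1,a_2,\dots)$ over $\{a,b,c\}$ determines the point $\lim_n\sigma_{a_1}\cdots\sigma_{a_n}(p)$, and these points make up the Sierpi\'nski gasket.

Schmid, Noquez and Moss~\cite{SNM25} use Milner's process terms~\cite{Mil84} to say which streams are allowed, so that a term becomes a recipe for a fractal. The terms
\begin{equation}\label{eq:example}
 e=\mu v\,(av+bv+cv),\qquad f=\mu v\,\bigl(av+bv+c\,\mu w\,(aw+bw+cv)\bigr)
\end{equation}
are two recipes for the gasket, and they continue to agree if the space or the contractions are changed. The main theorem of~\cite{SNM25} says that two terms agree in this sense if and only if they have the same traces, if and only if they are provably equal in Rabinovich's logic~\cite{Rab93}. There is a parallel theorem for probabilistic terms and measures.

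The hard part of each theorem is producing a derivation, and \cite{SNM25} imports this part from \cite{Rab93} and \cite{CMN25} respectively. For traces, the standard route is to convert both terms into systems of equations, determinize the systems, merge them, and apply a theorem on unique solutions of systems. For measures, the route in~\cite{CMN25} passes through final coalgebras and proper functors on convex algebras.

We replace both routes by one minimality argument. Consider the valid equations between sums of pieces of the two given terms. Take a shortest list of them from which all of them arise by substitution into contexts. If the list had a last equation, we could unfold that equation once and solve for it in terms of the others, making the list shorter. So the list is empty, which means that every one of the equations is provable. We never build or solve a system of equations, and we need neither bisimilarity nor coalgebra.

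The theorems below are known, and the contribution is their proof. It is arranged as follows.
\begin{itemize}
\item Sections~\ref{sec:traces} and~\ref{sec:fractals} contain the definitions and the routine steps: the axioms are sound, and fractal equivalence is trace equivalence.
\item Section~\ref{sec:completeness} contains the minimality argument (Lemma~\ref{lem:elim}) and the main theorem (Theorem~\ref{thm:main}).
\item Section~\ref{sec:measures} applies the same lemma to subfractal measures (Theorem~\ref{thm:prob}).
\end{itemize}
Beyond elementary facts about metric spaces, we use only K\"onig's lemma and, in Section~\ref{sec:measures}, the fact that consistent probabilities on cylinder sets extend to a unique Borel measure on streams.

\section{Process Terms and Trace Semantics}\label{sec:traces}

Fix a finite non-empty set $A$ of actions. A \emph{labelled transition system} (LTS) is a set of states with transitions $x\xrightarrow{a}y$, where $a\in A$. It is \emph{productive} if each state has at least one outgoing transition, and \emph{finitely branching} if each state has finitely many.

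\paragraph*{Traces}
Let $\trace(x)\subseteq A^*$ and $\str(x)\subseteq A^\omega$ be the sets of labels of finite and infinite paths from $x$. The empty word $\epsilon$ is always a trace. Write $x\sim y$ if $\trace(x)=\trace(y)$, and $x\sim_n y$ if $x$ and $y$ have the same traces of length at most $n$.

\paragraph*{Specification}
\emph{Expressions} over the variables $v_1,v_2,\dots$ are given by
\[ g::= v\mid ag\mid g_1+g_2\mid \mu v\,g . \]
A variable is \emph{guarded} in $g$ if all its free occurrences lie beneath a prefix $a(-)$. We allow $\mu v\,g$ only when $v$ is guarded in $g$.\footnote{Thus a prefix must separate an occurrence from its binder. This usual reading is also the one needed in~\cite{SNM25}, since $a\,\mu v\,v$ does not specify a productive process.} A \emph{term} is a closed expression.

The \emph{components} of a term are defined by cases: $ae$ has the component $e$; $e_1+e_2$ has $e_1$ and $e_2$; and $\mu v\,g$ has its \emph{unfolding} $g[\mu v\,g/v]$. The \emph{head size} of a term is the number of its $+$ and $\mu$ symbols that lie beneath no prefix. The components of a sum have smaller head size than the sum. The same is true of a $\mu$-term, because unfolding substitutes only beneath prefixes.

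Terms form an LTS. The only transition of $ae$ is $ae\xrightarrow{a}e$, and the transitions of any other term are those of its components. By induction on head size, this LTS is productive and finitely branching. Its traces satisfy
\begin{equation}\label{eq:tr}
\begin{gathered}
\trace(ae)=\{\epsilon\}\cup a\trace(e),\qquad
\trace(e_1+e_2)=\trace(e_1)\cup\trace(e_2),\\
\trace(\mu v\,g)=\trace(g[\mu v\,g/v]).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:finite}
Every term belongs to a finite set of terms that is closed under components.
\end{lem}

\begin{proof}
Label the nodes of the syntax tree of the term from the root down. The label of a node is the subexpression at that node, with each free variable replaced by the label of the ancestor that binds it. The root is labelled by the given term. The components of the label of an inner node are the labels of its children. A leaf has the same label as its binder, which is an inner node. So the set of labels is as required.
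\end{proof}

\paragraph*{Axiomatization}
\emph{Provable equivalence} $\equiv$ is the least equivalence relation on terms that satisfies the following axioms and rules. The letters $e,f$ range over terms and $g$ over expressions. Both sides of each equation must be terms, and in $(\alpha)$ the variable $v$ is neither free in $g$ nor captured.
\[
\begin{array}{ll@{\qquad}ll}
\ax{I}& e+e\equiv e & \ax{F}& \mu v\,g\equiv g[\mu v\,g/v]\\[2pt]
\ax{C}& e_1+e_2\equiv e_2+e_1 & (\alpha)& \mu w\,g\equiv\mu v\,g[v/w]\\[2pt]
\ax{A}& e_1+(e_2+e_3)\equiv(e_1+e_2)+e_3 & \ax{Cong}& \vec e\equiv\vec f\ \Rightarrow\ g[\vec e/\vec v]\equiv g[\vec f/\vec v]\\[2pt]
\ax{D}& a(e_1+e_2)\equiv ae_1+ae_2 & \ax{RSP}& e\equiv g[e/v]\ \Rightarrow\ e\equiv\mu v\,g
\end{array}
\]
One lemma gives the soundness of both rules. If $\lambda$ assigns terms to the free variables of $g$, we write $g\lambda$ for the result of substituting them.

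\begin{lem}\label{lem:depth}
Let $n\ge1$. Suppose that $\lambda(v)\sim_{n-1}\rho(v)$ for every free variable $v$ of $g$, and that $\lambda(v)\sim_n\rho(v)$ whenever $v$ is not guarded in $g$. Then $g\lambda\sim_n g\rho$.
\end{lem}

\begin{proof}
We use induction on $n$, and within it induction on $g$. First,
\begin{equation}\label{eq:prev}
h\lambda\sim_{n-1}h\rho\quad\text{for every $h$ whose free variables are among those of $g$.}
\end{equation}
This is trivial for $n=1$ and follows from the outer induction hypothesis otherwise.

If $g$ is a variable, the conclusion is one of the assumptions. If $g=ah$, use \eqref{eq:tr} and \eqref{eq:prev}. If $g$ is a sum, use \eqref{eq:tr} and the inner hypothesis. If $g=\mu v\,h$, put $\lambda'=\lambda[v\mapsto g\lambda]$ and $\rho'=\rho[v\mapsto g\rho]$. Since $v$ is guarded in $h$ and $g\lambda\sim_{n-1}g\rho$ by \eqref{eq:prev}, the inner hypothesis gives $h\lambda'\sim_n h\rho'$. These terms are the unfoldings of $g\lambda$ and $g\rho$, so \eqref{eq:tr} finishes the proof.
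\end{proof}

\begin{lem}[Soundness]\label{lem:sound}
If $e\equiv f$, then $e\sim f$.
\end{lem}

\begin{proof}
The relation $\sim$ satisfies \ax{I}, \ax{C}, \ax{A}, \ax{D} and \ax{F} by \eqref{eq:tr}, and \ax{Cong} by Lemma~\ref{lem:depth}. For \ax{RSP}, suppose $e\sim g[e/v]$ and let $f=\mu v\,g$. We have $e\sim_0f$. If $e\sim_{n-1}f$, then $e\sim g[e/v]\sim_n g[f/v]\sim f$ by Lemma~\ref{lem:depth}. Hence $e\sim f$. Finally, $(\alpha)$ follows from \ax{F} and \ax{RSP}, because $g[\mu w\,g/w]=g[v/w][\mu w\,g/v]$.
\end{proof}

\section{Fractals from Traces}\label{sec:fractals}

An \emph{interpretation} $\sigma$ consists of a non-empty complete metric space $M$ and a contraction $\sigma_a\colon M\to M$ for each $a\in A$. For $p\in M$, define
\[ \sigma_\omega\colon A^\omega\to M,\qquad \sigma_\omega(a_1,a_2,\dots)=\lim_{n\to\infty}\sigma_{a_1}\cdots\sigma_{a_n}(p). \]
If $\kappa<1$ is a common contraction coefficient, the $n$th and $(n+1)$st approximants are within $\kappa^n\max_a d(p,\sigma_a(p))$ of each other. So $\sigma_\omega$ exists and is continuous, being a uniform limit of locally constant maps. Replacing $p$ by $q$ moves the $n$th approximant by at most $\kappa^nd(p,q)$, so the choice of $p$ does not matter.

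\begin{exa}\label{ex:cantor}
Identify $A$ with $\{0,\dots,N-1\}$ and let $\tau_a(x)=(x+a)/(N+1)$ on $\mathbb R$. Then $\tau_\omega(a_1,a_2,\dots)=\sum_i a_i(N+1)^{-i}$. This is an expansion in base $N+1$ that never uses the digit $N$, so $\tau_\omega$ is injective.
\end{exa}

\begin{defi}
A state $x$ of a productive LTS generates the set $\sem{x}_\sigma=\sigma_\omega(\str(x))$. States $x,y$ are \emph{fractal equivalent}, written $x\approx y$, if $\sem{x}_\sigma=\sem{y}_\sigma$ for every interpretation $\sigma$.
\end{defi}

\begin{thm}\label{thm:fractal}
For states $x,y$ of a finitely branching productive LTS,
\[ x\sim y\iff\str(x)=\str(y)\iff x\approx y\iff\sem{x}_\tau=\sem{y}_\tau . \]
\end{thm}

\begin{proof}
By productivity, the traces of $x$ are the finite prefixes of its streams. Conversely, if all finite prefixes of a stream are traces of $x$, then the paths from $x$ that they label form an infinite finitely branching tree, and the stream is in $\str(x)$ by K\"onig's lemma. This proves the first equivalence. The second condition implies the third, and the third the fourth, by definition. The fourth implies the second because $\tau_\omega$ is injective.
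\end{proof}

\section{Completeness}\label{sec:completeness}

\paragraph*{Eliminating generators}
An \emph{$n$-context} is an expression $g$ whose free variables are among $v_1,\dots,v_n$ and which binds none of $v_1,\dots,v_n$. We write $g(e_1,\dots,e_n)$ for $g[\vec e/\vec v]$. A $0$-context is just a term.

\begin{defi}
Let $K$ be a set of pairs of terms.
\begin{enumerate}
\item A list $(l_1,r_1),\dots,(l_n,r_n)$ of members of $K$ \emph{generates} $K$ if for each $(e,f)\in K$ there is an $n$-context $g$ with $e\equiv g(\vec l\,)$ and $f\equiv g(\vec r\,)$.
\item $K$ is \emph{self-guarding} if for each $(e,f)\in K$ there are $(e_1,f_1),\dots,(e_k,f_k)\in K$ and a $\mu$-free $k$-context $C$, with all variables guarded, such that $e\equiv C(\vec e\,)$ and $f\equiv C(\vec f\,)$.
\end{enumerate}
\end{defi}

\begin{lem}[Elimination]\label{lem:elim}
If $K$ is finitely generated and self-guarding, then $e\equiv f$ for all $(e,f)\in K$.
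\end{lem}

\begin{proof}
Take a generating list $(l_1,r_1),\dots,(l_n,r_n)$ with $n$ least. If $n=0$, then each $(e,f)\in K$ satisfies $e\equiv g\equiv f$ for some term $g$, and we are done. Suppose $n>0$.

Apply self-guarding to $(l_n,r_n)$ to get $C$ and pairs $(e_j,f_j)\in K$. Express each $(e_j,f_j)$ in the generators by an $n$-context $g_j$, and put $g=C(g_1,\dots,g_k)$. This is an $n$-context in which $v_n$ is guarded, and by \ax{Cong},
\[ l_n\equiv g(l_1,\dots,l_n),\qquad r_n\equiv g(r_1,\dots,r_n). \]
So $u=\mu v_n\,g$ is an $(n-1)$-context, and by \ax{RSP},
\[ l_n\equiv u(l_1,\dots,l_{n-1}),\qquad r_n\equiv u(r_1,\dots,r_{n-1}). \]
Now let $h$ be any $n$-context. It binds no free variable of $u$, so $h'=h[u/v_n]$ is an $(n-1)$-context, formed without capture. By \ax{Cong},
\[ h(l_1,\dots,l_n)\equiv h'(l_1,\dots,l_{n-1}),\qquad h(r_1,\dots,r_n)\equiv h'(r_1,\dots,r_{n-1}). \]
Hence the first $n-1$ pairs generate $K$, contradicting the choice of $n$.
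\end{proof}

\begin{exa}
Take $e,f$ from \eqref{eq:example} and $f'=\mu w\,(aw+bw+cf)$. The two pairs $(e,f)$ and $(e,f')$ form a self-guarding set, by the contexts $av_1+bv_1+cv_2$ and $av_2+bv_2+cv_1$. The second pair is eliminated using $u=\mu v_2\,(av_2+bv_2+cv_1)$. Eliminating the first then equates both $e$ and $f$ with $\mu v_1\,(av_1+bv_1+cu)$.
\end{exa}

\paragraph*{The main theorem}
It remains to place two equivalent terms in a suitable set $K$. Together with Theorem~\ref{thm:fractal}, the next result gives Theorems~4.2 and~4.3 and Corollary~4.4 of~\cite{SNM25}.

\begin{thm}[Soundness and completeness]\label{thm:main}
For all terms $e,f$,
\[ e\equiv f\iff\trace(e)=\trace(f)\iff e\approx f\iff\sem{e}_\tau=\sem{f}_\tau . \]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:sound} and Theorem~\ref{thm:fractal}, we need only derive $e\equiv f$ from $e\sim f$. Lemma~\ref{lem:finite} gives a finite set $X\ni e,f$ closed under components. Its closure $S$ under $+$ is also closed under components. Put
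\[ K=\{(s,t)\in S\times S\mid s\sim t\}. \]
Since $(e,f)\in K$, it suffices to check the two hypotheses of Lemma~\ref{lem:elim}.

\emph{$K$ is finitely generated.} By \ax{A}, \ax{C} and \ax{I}, each member of $S$ is provably equal to the sum of a subset of $X$. So $K$ has only finitely many pairs up to $\equiv$. One representative of each gives a generating list, with single variables as contexts.

\emph{$K$ is self-guarding.} Every $s\in S$ has an expansion
\[ s\equiv\sum_{a\in I}a\,s_a\qquad\text{with $\emptyset\ne I\subseteq A$ and $s_a\in S$}. \]
This follows by induction on head size. A prefixed term already has this form. For a $\mu$-term, apply \ax{F}. For a sum, expand both components and collect the summands with the same prefix by \ax{A}, \ax{C} and \ax{D}.

By soundness and \eqref{eq:tr}, $I=A\cap\trace(s)$ and $\trace(s_a)=\{w\mid aw\in\trace(s)\}$. So if $(s,t)\in K$, then the expansions of $s$ and $t$ have the same index set $I=\{a_1,\dots,a_k\}$, and $(s_a,t_a)\in K$ for each $a\in I$. Take $C=a_1v_1+\dots+a_kv_k$.
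\end{proof}

\section{Subfractal Measures}\label{sec:measures}

\paragraph*{Probabilistic process terms}
Now replace $+$ in the grammar by the operators $\oplus_r$, $0<r<1$, of Stark and Smolka~\cite{SS00}. Components, head size and contexts are defined as before. Keep \ax{F}, $(\alpha)$, \ax{Cong} and \ax{RSP}, and replace the other axioms by
\begin{gather*}
\ax{I}\ \ e\oplus_re\equiv e\qquad
\ax{C}\ \ e_1\oplus_re_2\equiv e_2\oplus_{1-r}e_1\qquad
\ax{D}\ \ a(e_1\oplus_re_2)\equiv ae_1\oplus_rae_2\\
\ax{A}\ \ (e_1\oplus_re_2)\oplus_{r'}e_3\equiv e_1\oplus_{rr'}\bigl(e_2\oplus_{r'(1-r)/(1-rr')}e_3\bigr).
\end{gather*}
Lemmas~\ref{lem:finite} and~\ref{lem:elim} remain true with the same proofs, which use no axiom about $+$.

The terms form a labelled Markov chain. The transition distribution $\delta(ae)$ is the point mass at $(a,e)$, while $\delta(e_1\oplus_re_2)=r\delta(e_1)+(1-r)\delta(e_2)$ and $\delta(\mu v\,g)=\delta(g[\mu v\,g/v])$. Let $m_e(w)$ be the probability that the actions of a run from $e$ begin with the word $w$. Then $m_e(\epsilon)=1$, and conditioning on the first transition gives
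\begin{equation}\label{eq:m}
m_{ae}(bw)=\begin{cases}m_e(w)&b=a\\0&b\ne a\end{cases}\qquad
\begin{aligned}
m_{e_1\oplus_re_2}&=r\,m_{e_1}+(1-r)\,m_{e_2},\\
m_{\mu v\,g}&=m_{g[\mu v\,g/v]}.
\end{aligned}
\end{equation}
Let $B_w$ be the set of streams beginning with $w$. The \emph{trace measure} $\meas(e)$ is the unique Borel probability measure on $A^\omega$ with $\meas(e)(B_w)=m_e(w)$ for all $w$~\cite{KK13}. The \emph{subfractal measure} $\hat\delta_\sigma(e)$ is its pushforward along $\sigma_\omega$.

\paragraph*{Mixtures}
Let $(x_j)_{j\in J}$ be a family of terms indexed by a finite ordered set. A \emph{mixture} is a binary tree with an operator $\oplus_r$ at each inner node and an index $j$ at each leaf. Reading the leaf $j$ as $x_j$ gives a term. Reading it as the point mass at $j$, and $\oplus_r$ as convex combination, gives a distribution on $J$, the \emph{weight} of the mixture. Each distribution $p$ is the weight of exactly one right-nested mixture with strictly increasing leaves, which we write $\bigoplus_jp_j\cdot x_j$. The following fact goes back to Stone~\cite{Sto49}.

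\begin{lem}\label{lem:mix}
Mixtures with the same weight are provably equal.
\end{lem}

\begin{proof}
The axioms \ax{I}, \ax{C} and \ax{A} preserve weights. Moreover, \ax{A} applies from right to left to any $e_1\oplus_\xi(e_2\oplus_\eta e_3)$, with $r'=\xi+\eta-\xi\eta$ and $r=\xi/r'$. So we can reorder and rebracket the leaves at will, adjusting subscripts as we go, and merge repeated leaves by \ax{I}. This brings any mixture of weight $p$ to the form $\bigoplus_jp_j\cdot x_j$.
\end{proof}

\paragraph*{Soundness and completeness}
The next result gives Theorems~6.7, 7.6, 7.7 and~7.9 of~\cite{SNM25}. Its completeness part is due to C\^irstea et al.~\cite{CMN25}.

\begin{thm}\label{thm:prob}
For probabilistic terms $e,f$, the following are equivalent:
\begin{enumerate}
\item $e\equiv f$;
\item $\meas(e)=\meas(f)$;
\item $\hat\delta_\sigma(e)=\hat\delta_\sigma(f)$ for every interpretation $\sigma$;
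\item $\hat\delta_\tau(e)=\hat\delta_\tau(f)$ for the affine interpretation $\tau$ of Example~\ref{ex:cantor}.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3), and (3) implies (4). The set $\tau_\omega(B_w)$ is compact, hence Borel, and its $\hat\delta_\tau(e)$-measure is $m_e(w)$ because $\tau_\omega$ is injective. So (4) implies (2).

Now let $s\sim t$ mean $m_s=m_t$, and let $s\sim_nt$ mean that $m_s$ and $m_t$ agree on words of length at most $n$. By \eqref{eq:m}, the relation $\sim$ satisfies \ax{I}, \ax{C}, \ax{A}, \ax{D} and \ax{F}, each $\oplus_r$ preserves $\sim_n$, and $s\sim_{n-1}t$ implies $as\sim_nat$. Also $\sim_0$ relates all terms. These are the only properties used in Lemmas~\ref{lem:depth} and~\ref{lem:sound}, so (1) implies (2).

Finally, assume (2). Take a finite set $X\ni e,f$ closed under components, let $S$ be its closure under all the $\oplus_r$, and put $K=\{(s,t)\in S\times S\mid s\sim t\}$. We again check the hypotheses of Lemma~\ref{lem:elim}.

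\emph{$K$ is finitely generated.} For a distribution $p$ on $X$, write $[p]=\bigoplus_{x\in X}p_x\cdot x$. Let $P$ be the set of pairs $(p,q)$ of distributions on $X$ with
\begin{equation}\label{eq:linear}
\sum_{x\in X}p_x\,m_x=\sum_{x\in X}q_x\,m_x .
\end{equation}
By \eqref{eq:m}, this says that $([p],[q])\in K$. By Lemma~\ref{lem:mix} and soundness, every pair in $K$ has this form up to $\equiv$. Regard the members of $P$ as vectors with $2|X|$ coordinates, and choose $y^1,\dots,y^n\in P$, one for each support that occurs in $P$. We claim that the corresponding pairs generate $K$.

We find a context for each $z\in P$ by induction on the size of its support. Let $y^i$ have the same support as $z$, and let $r>0$ be the least ratio $z_j/y^i_j$ on that support. The coordinates of both vectors sum to $2$, so either $z=y^i$ or $r<1$. In the first case the context $v_i$ will do. In the second, put
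\[ z'=(z-r\,y^i)/(1-r). \]
This vector is non-negative, each of its halves sums to $1$, and it satisfies the linear condition \eqref{eq:linear}. So $z'\in P$. Its support is smaller than that of $z$, so it has a context $g$. Since $z=ry^i+(1-r)z'$, Lemma~\ref{lem:mix} shows that $v_i\oplus_rg$ is a context for $z$.

\emph{$K$ is self-guarding.} Every $s\in S$ has an expansion $s\equiv\bigoplus_ap_a\cdot a\,s_a$, where $p$ is a distribution on $A$ and $s_a\in S$ whenever $p_a>0$. The proof is again by induction on head size, and only the case $s=s'\oplus_rs''$ is different. Expand $s'$ and $s''$ with distributions $p'$ and $p''$, and let $p=rp'+(1-r)p''$. Lemma~\ref{lem:mix} regroups the result as $\bigoplus_ap_a\cdot u_a$, where each $u_a$ is $as'_a$, or $as''_a$, or $as'_a\oplus_{rp'_a/p_a}as''_a$. In the last case apply \ax{D}.

By soundness and \eqref{eq:m}, $p_a=m_s(a)$, and $m_{s_a}(w)=m_s(aw)/p_a$ when $p_a>0$. So if $(s,t)\in K$, then the expansions of $s$ and $t$ have the same distribution $p$, and $(s_a,t_a)\in K$ for each $a$ in its support $\{a_1,\dots,a_k\}$. Take $C=\bigoplus_jp_{a_j}\cdot a_jv_j$.
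\end{proof}

\section{Related Work}

\paragraph*{Fractals}
The fractal and measure semantics of terms, and the use of a Cantor set in $\mathbb R$ to separate terms, come from~\cite{SNM25}. Section~\ref{sec:fractals} is a condensed form of the argument there. The sets $\sem{x}_\sigma$ for finite LTSs also arise in the graph-directed constructions of Mauldin and Williams~\cite{MW88}. Their description as unique compact solutions of set equations is developed in~\cite{SNM25}, but it is not needed for completeness and we have not reproved it.

\paragraph*{Process algebra}
The equivalence of $\equiv$ and $\sim$ in Theorem~\ref{thm:main} is Rabinovich's theorem~\cite{Rab93}, for the terms considered in~\cite{SNM25}. The method of systems of equations is due to Salomaa~\cite{Sal66} and Milner~\cite{Mil84}. Gorrieri~\cite{Gor24} carries it out in detail for language equivalence in a related calculus. Liu and Yu~\cite{LY20} avoid the merging step for several congruences with silent actions by using canonical solutions, while still working with systems.

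Milner's proof that solutions are unique is the closest ancestor of Lemma~\ref{lem:elim}: solving for one unknown and substituting is the step that he iterates. The saving here comes from applying that step to a generating list. No system has to be constructed beforehand or maintained during the elimination, and the hypothesis that $K$ is self-guarding never changes. Our other ingredients are classical. Lemma~\ref{lem:finite} is the finiteness of the Fischer--Ladner closure, as in~\cite{Koz83}. The sums in $S$ play the role of the subsets in the subset construction, and the $s_a$ are Brzozowski derivatives~\cite{Brz64}.

\paragraph*{Nakayama's lemma and coinduction}
The shape of Lemma~\ref{lem:elim} is taken from the textbook proof of Nakayama's lemma~\cite[Proposition~2.6]{AM69}. There, a finitely generated module with $M=\mathfrak aM$, for $\mathfrak a$ inside the Jacobson radical, is shown to vanish by solving for the last member of a minimal generating set. Guarded contexts take the place of $\mathfrak a$, and \ax{RSP} takes the place of inverting $1-a$. Self-guarding sets are a syntactic relative of bisimulations up to congruence~\cite{BP13}. Brandt and Henglein~\cite{BH98} and Hennessy~\cite{Hen17} build circular reasoning into the proof system itself, and Grabmayer~\cite{Gra23} relates such reasoning to the fixed-point rule for regular expressions. We work with the original rules throughout.

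\paragraph*{Proper functors}
Bonsangue, Milius and Silva~\cite{BMS13} recover Rabinovich's calculus from a theory of rational fixed points. The role of finitely generated relations was brought out by \'Esik and Maletti~\cite{EM10}, whose work led to Milius's proper functors~\cite{Mil18}. Sokolova and Woracek~\cite{SW18} obtain finite generation in the convex setting by intersecting a subspace with a product of simplices and applying a theorem of Minkowski. That is the idea behind our set $P$, and the induction on supports is the standard way to see that such a set is a polytope. The proof in~\cite{CMN25} introduces a functor on convex algebras, identifies its final coalgebra, makes terms modulo $\equiv$ into a coalgebra, and shows that the functor is proper. Lemma~\ref{lem:elim} goes from finite generation to derivations without these steps.

\section{Conclusion}

Both completeness theorems of~\cite{SNM25} follow from two properties of the valid equations among combinations of finitely many terms closed under components: they are finitely generated, and they are self-guarding. The axioms for choice are needed only to establish these properties, and \ax{RSP} is needed only in Lemma~\ref{lem:elim}. Since that lemma is independent of the branching operators, it would be interesting to know which other trace semantics can be axiomatized by checking the same two properties.

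\end{document}
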